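# Strong solutions of SDEs with random measurable drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove strong existence and pathwise uniqueness, in every dimension, for nondegenerate Itô equations with random coefficients whose drift is merely measurable in space. The first theorem contains Zhao's theorem. It removes all continuity assumptions on the drift and on the Malliavin derivatives, and requires only second moments. The second theorem treats bounded measurable drifts that are Lipschitz along Cameron–Martin directions, with no pointwise bound on $D_sb_t$. We also determine the critical moment exponent in Zhao's hypothesis.

## 1. Introduction

Let $W$ be a $d$-dimensional Brownian motion on $[0,1]$ for a filtration $(\mathcal G_t)$ satisfying the usual conditions. We study the equation in $\mathbb R^n$
$$X_t=X_0+\int_0^t b_s(X_s)\,ds+\int_0^t\sigma_s(X_s)\,dW_s. \tag{1.1}$$
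Here $X_0$ is $\mathcal G_0$-measurable, and $b_t(x),\sigma_t(x)$ are Borel functions of $(t,x,W_{\cdot\wedge t})$. Every field that is progressive for the Brownian filtration has this form outside a $dt\otimes P$-null set.

We call (1.1) *strongly well posed* if it has a solution adapted to the completed filtration of $(X_0,W)$, and every $(\mathcal G_t)$-adapted solution coincides with it. We write $D$ for the Malliavin derivative and $\|DF\|_H^2=\int_0^1|D_sF|^2ds$.

### 1.1 Known results

For deterministic coefficients with $\sigma$ Lipschitz and elliptic, a bounded measurable drift suffices (Zvonkin [17], Veretennikov [14]). See [8] for unbounded drifts and [6] for counterexamples at negative regularity. For random drifts an extra hypothesis is needed, because $b_t(x)=\psi(x-W_t)$ cancels additive noise.

To my knowledge, the best general result for random coefficients is the following.

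**Theorem (Zhao [16]).** *Let $\alpha\in(0,1)$ and $q>2n/\alpha$. Let $b$ be bounded and uniformly $\alpha$-Hölder in $x$. Let $\sigma$ be bounded, uniformly Lipschitz in $x$ and uniformly elliptic. Suppose that $D_sb_t(x)$ and $D_s\sigma_t(x)$ are continuous in $(s,t,x)$, $s\le t$, with values in $L^q(\Omega)$, and that*
$$\sup_{s\le t}\Big(\|D_sb_t\|_{C^\alpha(\mathbb R^n;L^q(\Omega))}+\|D_s\sigma_t\|_{C^\alpha(\mathbb R^n;L^q(\Omega))}\Big)<\infty. \tag{1.2}$$
*Then (1.1) has a unique solution.*

There are several related results.

- Duboscq and Réveillac [3] extended the Itô–Tanaka trick to Malliavin differentiable fields.
- Coutin, Duboscq and Réveillac [1] treat additive fractional noise when $Db$ has a product form. In the Brownian case their assumptions make $b$ Hölder continuous in space.
- Menoukeu-Pamen and Tangpi [11] treat $n=1$ with additive noise. Their drift is a deterministic measurable function plus a random function that is $C^1$ in space.
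- Veretennikov [15] treats partially degenerate Markov systems under additional smoothness in the degenerate variables.

### 1.2 New results

Malliavin derivatives do not detect changes of $b$ on a random null set, but the equation does. For example, $b_t(x)=1_{\{x\ne W_t\}}$ has $Db=0$, and both $W_t$ and $W_t+t$ solve (1.1) with $\sigma=1$. We must therefore fix a version of $b$.

Call $z$ the *Lebesgue value* of $f$ at $x$ if the average of $|f-z|$ over $B_r(x)$ tends to $0$ as $r\to0$.

**(V)** There is a deterministic null set $\mathcal N\subset[0,1]\times\mathbb R^n$ with the following property. For a.e. $(t,\omega)$ and every $x$ with $(t,x)\notin\mathcal N$, if $b_t$ has a Lebesgue value at $x$, then this value is $b_t(x)$.

Every locally bounded field has a version satisfying (V). Continuous fields and deterministic Borel fields satisfy it automatically.

**Theorem A.** *Assume (V) and the following.*

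- **(A1)** *Almost surely $\sup_{t,x}|b_t(x)|/(1+|x|)<\infty$. Also $|\sigma_t(x)|\le\Lambda(1+|x|)$ for a constant $\Lambda$.*
- **(A2)** *For each $R$ there is a constant $\Lambda_R$ such that, on $B_R$, $\sigma_t$ is $\Lambda_R$-Lipschitz and $\sigma_t\sigma_t^*\ge\Lambda_R^{-1}I$.*
- **(A3)** *For a.e. $(t,x)$, $b_t(x)$ and $\sigma_t(x)$ belong to $\mathbb D^{1,2}$. For each $R$,*
$$\operatorname*{ess\,sup}_{s\le t}\ E\operatorname*{ess\,sup}_{|x|\le R}\big(|D_sb_t(x)|^2+|D_s\sigma_t(x)|^2\big)<\infty .$$

*Then (1.1) is strongly well posed.*

The next theorem uses the global bounds
$$|b|\le\Lambda,\qquad|\sigma|\le\Lambda,\qquad|\sigma_t(x)-\sigma_t(y)|\le\Lambda|x-y|,\qquad\sigma\sigma^*\ge\Lambda^{-1}I. \tag{1.3}$$

**Theorem B.** *Assume (V) and (1.3). Suppose that $b_t(x),\sigma_t(x)\in\mathbb D^{1,2}$ and, almost everywhere,*
$$\|Db_t(x)\|_H\le\Lambda,\qquad|D_s\sigma_t(x)|\le\Lambda .$$
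*Then (1.1) is strongly well posed.*

By Rademacher's theorem on Wiener space [4], the hypothesis on $Db$ holds whenever
$$|b_t(x,W+h)-b_t(x,W)|\le\Lambda\|\dot h\|_{L^2}$$
for all Cameron–Martin paths $h$, after enlarging $\Lambda$ by a dimensional factor.

**Theorem C.** *Let $\alpha\in(0,1)$ and $2\le q<\infty$.*

1. *If $q>n/\alpha$, then coefficients in $\mathbb D^{1,2}$ satisfying (1.2) satisfy (A3). In particular, Theorem A contains Zhao's theorem.*
2. *If $q<n/\alpha$, there is a bounded, uniformly Hölder drift satisfying (1.2) for which (1.1), with $\sigma=I$, has two strong solutions.*

Thus the critical exponent is $n/\alpha$, half of Zhao's bound. The counterexample also shows that the supremum over $x$ in (A3) cannot be replaced by a finite $L^q(dx)$ norm or moved outside the expectation. Nor can Lipschitz dependence on the path in Theorem B be replaced by Hölder dependence.

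**Example.** Let $b_t(x)=F(t,x,Y_t)$, where $F$ is bounded, Borel and uniformly Lipschitz in $y$. Condition (V) holds, as one sees by considering Lebesgue points of $F(t,\cdot,y)$ for rational $y$.

- Theorem A applies if $Y$ is adapted and $\sup_{s,t}E|D_sY_t|^2<\infty$. For instance, $Y$ may solve a Lipschitz SDE driven by the same $W$.
- Theorem B applies if $Y_t=\int_0^tk(t,s)\,dW_s$ with $k$ deterministic and $\sup_t\int_0^t|k(t,s)|^2ds<\infty$. This includes fractional Brownian motions of every Hurst index built from $W$. For index below $1/2$, $D_sY_t$ blows up as $s\uparrow t$.

Neither of Theorems A and B contains the other. We do not treat the borderline case $q=n/\alpha$.

### 1.3 Methods

For Theorem A we use a Zvonkin transform obtained by projecting a non-adapted corrector, an idea from [3, 16]. Our corrector comes from Levi's parametrix. The transformed coefficients are not Lipschitz, but a martingale cancellation between scales reduces their loss of regularity to what an Osgood argument allows.

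For Theorem B we estimate the derivative of the flow directly, using the Clark–Ocone formula and a logarithmic maximal inequality.

## 2. Smoothing along Itô processes

### 2.1 Conventions

We take $\Lambda\ge1$. Constants $C$ depend only on $n,d,\Lambda$ unless stated otherwise. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and $E_t=E[\,\cdot\,|\mathcal G_t]$. The centred Gaussian density with covariance $A$ is $p_A$, and $f^\varepsilon=f*p_{\varepsilon^2I}$.

For functionals of $W$ we use the version of $E_t$ obtained by integrating out the increments after $t$. It preserves joint measurability and pointwise bounds. Malliavin derivatives of fields are chosen jointly measurable and satisfying their bounds everywhere. For an integral against a smooth kernel, we use the version obtained by differentiating under the integral.

We use the following standard facts [12, Chapter 1].

- The Lipschitz chain rule holds. The derivative of a finite maximum is that of a term attaining the maximum.
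- A bound $|D_sF|\le\kappa_s$ or $\|DF\|_H\le\kappa$, with square-integrable right side, is preserved by averages and $L^2$ limits. For bounded fields continuous in $x$, it therefore extends from a.e. $x$ to every $x$.
- We have $D_rE_sF=1_{r\le s}E_sD_rF$, and the Clark–Ocone formula $F=E_sF+\int_s^1E_rD_rF\,dW_r$.

Clark–Ocone has the following consequence. Let $f(x)$ be a bounded functional of $W_{\cdot\wedge t}$, continuous in $x$, with $|D_rf(x)|\le\kappa_r$. For $\mathcal G_s$-measurable $\zeta$,
$$E\big|f(\zeta)-E_s[f(\zeta)]\big|^2\le\int_s^tE\kappa_r^2\,dr. \tag{2.1}$$
This is immediate for countably valued $\zeta$, and follows in general by continuity.

For a field $f(x)$ depending on $W$, write $[f]\le M$ if $|f|\le M$ and $\|Df(x)\|_H\le\kappa$ for a.e. $x$, where $\kappa$ does not depend on $x$ and $\|\kappa\|_2\le M$.

In this section we assume (V), (1.3) and
$$[b_t]\le\Lambda\ \text{ for a.e. }t,\qquad|D_s\sigma_t(x)|\le K_{s,t},\qquad\|K_{s,t}\|_2\le\Lambda .$$
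Fix an initial time $t_0$ and a $\mathcal G_{t_0}$-measurable initial value. An adapted process starting there is *admissible* if
$$dX_t=\beta_t\,dt+\sigma_t(X_t)\,dW_t$$
with $\beta$ progressive and $|\beta|\le\Lambda$. No Malliavin regularity is required of $X$ or $\beta$.

### 2.2 Two lemmas

The first proof uses the freezing method of Fournier and Printems [5].

**Lemma 1.** *Let $X$ be admissible, $t_0\le s<t$, $[f]\le1$ and $0<\varepsilon\le\delta\le1$. Then*
$$\big\|E_s[\delta\nabla f^\delta(X_t)]\big\|_2+\big\|E_s[(f^\varepsilon-f^\delta)(X_t)]\big\|_2\le C\Big(\frac{\delta}{\sqrt{t-s}}\Big)^{1/3}.$$

*Proof.* Put $h=t-s$. Choose a countably valued, $\mathcal G_s$-measurable $\zeta$ with $|\zeta-X_s|\le h$. Define
$$\bar\sigma_r(x)=E_s\sigma_r(x),\qquad Z(x)=x+\int_s^t\bar\sigma_r(x)\,dW_r,\qquad Q(x)=\int_s^t\bar\sigma_r\bar\sigma_r^*(x)\,dr .$$
By (2.1), $\|\sigma_r(\zeta)-\bar\sigma_r(\zeta)\|_2\le C\sqrt h$. Also $\|X_r-\zeta\|_2\le C\sqrt h$. Hence
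$$\|X_t-Z(\zeta)\|_2\le Ch,\qquad\Big\|Q(\zeta)-\int_s^t\sigma_r\sigma_r^*(\zeta)\,dr\Big\|_2\le Ch^{3/2}.$$
Let $\Omega_x=\{Q(x)\ge\frac h{2\Lambda}I\}$. Chebyshev's inequality gives $P(\Omega_\zeta^c)\le Ch$.

Fix $x$ and a unit vector $e$. The direction
$$k_r=1_{[s,t]}(r)\,1_{\Omega_x}\,\bar\sigma_r(x)^*Q(x)^{-1}e$$
depends only on $W_{\cdot\wedge s}$. It satisfies $\|k\|_H\le Ch^{-1/2}$ and $\langle DZ(x),k\rangle_H=1_{\Omega_x}e$. Gaussian integration by parts gives
$$1_{\Omega_x}E_s[\partial_ef^\delta(Z(x))]=E_s\Big[f^\delta(Z(x))\int_s^tk_r\,dW_r\Big]-E_s\big\langle(Df^\delta)(Z(x)),k\big\rangle_H .$$
The right side is bounded by $Ch^{-1/2}(1+E_s\kappa)$, where $\kappa$ is the majorant of $\|Df\|_H$. Substitute $x=\zeta$ and use $|\nabla^mf^\delta|\le C\delta^{-m}$ for $m=1,2$. This yields
$$\big\|E_s[\delta\nabla f^\delta(X_t)]\big\|_2\le C\big(h/\delta+\sqrt h+\delta/\sqrt h\big).$$

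If $h\le\delta^{4/3}$, the right side is at most $C\delta/\sqrt h$. The left side is also at most $C$, so the first estimate follows. If $h>\delta^{4/3}$, condition first at time $t-\delta^{4/3}$. This gives the bound $C\delta^{1/3}$, which suffices since $h\le1$.

For the second estimate, write $f^\delta-f^\varepsilon=\int_\varepsilon^\delta\ell^2\Delta f^\ell\,d\ell/\ell$. With $\ell'=\ell/\sqrt2$,
$$\ell^2\Delta f^\ell=2\sum_i\ell'\partial_i\big(\ell'\partial_if^{\ell'}\big)^{\ell'},\qquad[\ell'\partial_if^{\ell'}]\le C .$$
Apply the first estimate and integrate in $\ell$. ∎

Write $b^{(k)}=b^{2^{-k}}$. Let $X^k$ be the solution with drift $b^{(k)}$ and the fixed initial data. It exists and is strong, because its coefficients are Lipschitz.

**Lemma 2.**

1. *As $k\to\infty$, $E\int_{t_0}^1|b_t-b_t^{(k)}|(X_t)\,dt\to0$ uniformly over admissible $X$.*
2. *For a.e. $t$, the second estimate of Lemma 1 holds for $f=b_t$ also with $f^\varepsilon$ replaced by $b_t$.*
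3. *If $X^k\to X$ uniformly in probability on an interval starting at $t_0$, then $X$ solves the equation on that interval.*

*Proof.* Fix $t>t_0$ outside the exceptional null sets. Letting $\varepsilon\to0$ in Lemma 1 gives
$$Ef(X_t)\le Ef^\delta(X_t)+CM\big(\delta/\sqrt{t-t_0}\big)^{1/3} \tag{2.2}$$
for continuous $f\ge0$ with $[f]\le M$. By monotone convergence, (2.2) holds for increasing limits of such fields.

Apply it first to indicators of deterministic open sets of small measure containing the section $\mathcal N_t$. This shows that $P(X_t\in\mathcal N_t)=0$.

Next apply it, with $M=2\Lambda$, to
$$f_k(x)=\sup_{j\ge k}\int|b_t(y)-b_t^{(k)}(x)|\,p_{4^{-j}I}(y-x)\,dy .$$
At every Lebesgue point of $b_t$ we have $f_k\to0$. For fixed $\delta$, it follows that $f_k^\delta\to0$ boundedly and locally uniformly. The laws of $X_t$ form a tight family. Letting $k\to\infty$ and then $\delta\to0$ in (2.2) gives $\sup_XEf_k(X_t)\to0$.

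By Fatou's lemma, $\liminf_kf_k(x)=0$ at $x=X_t$ almost surely. For $j\ge k$ we have $|b_t^{(j)}(x)-b_t^{(k)}(x)|\le f_k(x)$. Thus $b_t^{(j)}(x)$ converges to some $z$, and for every $k$,
$$|z-b_t^{(k)}(x)|\le f_k(x),\qquad\limsup_j\int|b_t(y)-z|\,p_{4^{-j}I}(y-x)\,dy\le2f_k(x).$$
So $z$ is the Lebesgue value at $x$, and (V) gives $z=b_t(X_t)$. Therefore $\sup_XE|b_t-b_t^{(k)}|(X_t)\to0$. Parts 1 and 2 follow by bounded convergence.

For part 3, the stochastic integrals converge and the drift integrals are $\Lambda$-Lipschitz in time. Hence $X$ is admissible. Now
$$|b^{(k)}(X^k)-b(X)|\le|b^{(k)}-b^{(l)}|(X^k)+|b^{(l)}(X^k)-b^{(l)}(X)|+|b^{(l)}-b|(X).$$
Integrate, use part 1, and let $k\to\infty$ and then $l\to\infty$. ∎

## 3. Proof of Theorem A

Take $t_0=0$. Until Section 3.4 we assume (V), (1.3) and
$$|D_sb_t(x)|+|D_s\sigma_t(x)|\le K_{s,t},\qquad\|K_{s,t}\|_2\le\Lambda\qquad(s,t\in[0,1]).$$

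### 3.1 The transformation

Put $a=\sigma\sigma^*$. For $t<r$ and $\mu\ge1$, let
$$A_{t,r}(y)=\int_t^ra_q(y)\,dq,\qquad\Gamma_{t,r}(x,y)=e^{-\mu(r-t)}p_{A_{t,r}(y)}(x-y).$$
The eigenvalues of $A_{t,r}(y)$ are comparable to $r-t$, and $D_sp_A=\frac12D_sA:\nabla^2p_A$. Gaussian bounds give, for $l,m\le3$ and with $C$ independent of $\mu$,
$$\begin{aligned}
\int|x-y|^l\,|\nabla_x^m\Gamma_{t,r}|\,dy&\le Ce^{-\mu(r-t)}(r-t)^{(l-m)/2},\\
\int|\nabla_x^mD_s\Gamma_{t,r}|\,dy&\le Ce^{-\mu(r-t)}(r-t)^{-m/2}\,\frac1{r-t}\int_t^rK_{s,q}\,dq .
\end{aligned}\tag{3.1}$$

For a field $g$, not necessarily adapted, set
$$(\mathcal Tg)_t(x)=\int_t^1\!\!\int\Gamma_{t,r}(x,y)g_r(y)\,dy\,dr .$$
Say that $g$ has *size* $M$ if $|g|\le M$ and $|D_sg_t(x)|\le M_{s,t}$ with $\sup_{s,t}\|M_{s,t}\|_2\le M$. By (3.1), Minkowski's inequality and the product rule, both $\nabla\mathcal Tg$ and $(\nabla\mathcal Tg)b$ then have size $C\mu^{-1/2}M$.

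Fix $\mu=\mu(n,d,\Lambda)$ large. The Neumann series gives a field $g$ of size $2\Lambda$ such that $w=\mathcal Tg$ satisfies
$$g=(I+\nabla w)b,\qquad|\nabla w|\le\tfrac12. \tag{3.2}$$
Define
$$\phi_{t,r}(x)=\int\Gamma_{t,r}(x,y)g_r(y)\,dy,\qquad\rho_{t,r}(x)=\frac12\int\big(a_t(x)-a_t(y)\big):\nabla_x^2\Gamma_{t,r}(x,y)\,g_r(y)\,dy .$$
By (3.1) there are random variables $L_{s,t,r}$ with $\|L_{s,t,r}\|_2\le C$ such that
$$\begin{gathered}
|\nabla^m\phi_{t,r}|\le C(r-t)^{-m/2},\qquad|\nabla^mD_s\phi_{t,r}|\le L_{s,t,r}(r-t)^{-m/2},\\
|\rho_{t,r}|\le C(r-t)^{-1/2},\qquad\operatorname{Lip}\rho_{t,r}\le C(r-t)^{-1}.
\end{gathered}\tag{3.3}$$

Introduce the adapted quantities
$$u_t=E_tw_t,\qquad v_t=E_t\int_t^1D_t\phi_{t,r}\,dr,\qquad\mathcal R_t=E_t\int_t^1\rho_{t,r}\,dr,\qquad V_t=E_t\int_t^1\frac{L_{t,t,r}}{\sqrt{r-t}}\,dr .$$
We have $\|V_t\|_2\le C$. The fields $u_t$ and $v_t$ are $C^1$ in $x$, with $|\nabla u_t|\le\frac12$ and $|v_t|+|\nabla v_t|\le2V_t$.

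Let $v^k$ denote the $k$-th column of $v$, and put
$$\Phi_t(x)=x+u_t(x),\qquad B=\mu u+\mathcal R+\sum_{i,k}\sigma^{ik}\partial_iv^k,\qquad\Sigma=(\nabla\Phi)\sigma+v .$$

**Lemma 3.** *For admissible $X$, the process $\Phi_t(X_t)$ has a continuous version with*
$$d\Phi_t(X_t)=\big[B_t(X_t)+\nabla\Phi_t(X_t)\big(\beta_t-b_t(X_t)\big)\big]dt+\Sigma_t(X_t)\,dW_t .$$

*Proof.* Mollifying $w$ replaces $A$ by $A+\varepsilon^2I$ in the kernel. Let $\rho_{\varepsilon,t,r}$ be defined like $\rho_{t,r}$ with this new kernel. Then $w_t^\varepsilon(x)$ is absolutely continuous in $t$, its time derivative $\dot w^\varepsilon(x)$ lies in $L^2([0,1];\mathbb D^{1,2})$, and
$$\dot w_t^\varepsilon+\tfrac12a_t:\nabla^2w_t^\varepsilon=-g_t^\varepsilon+\mu w_t^\varepsilon+\int_t^1\rho_{\varepsilon,t,r}\,dr. \tag{3.4}$$

We compute the differential of $u^\varepsilon$ as in [16, Lemma 3.2]. For $r\ge t$, Clark–Ocone gives
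$$E_t\dot w_r^\varepsilon=E_r\dot w_r^\varepsilon-\int_t^rE_sD_s\dot w_r^\varepsilon\,dW_s .$$
Integrate over $r\in[t,1]$ and use stochastic Fubini. The result is
$$du_t^\varepsilon(x)=E_t\dot w_t^\varepsilon(x)\,dt+v_t^\varepsilon(x)\,dW_t .$$
To identify the last coefficient we used
$$-\int_t^1D_s\dot w_r^\varepsilon\,dr=\int_t^1D_s\phi_{t,r}^\varepsilon\,dr$$
at $t=s$. This is legitimate because both sides are versions of $D_sw_t^\varepsilon$, and both are continuous in $t$ for a.e. $(s,\omega)$.

For fixed $\varepsilon$, all spatial derivatives of $u^\varepsilon$ and $E_t\dot w_t^\varepsilon$ are bounded. Those of $v_t^\varepsilon$ are bounded by multiples of $V_t$. The Itô–Wentzell formula [7] therefore applies. With (3.4), it gives
$$\begin{aligned}
du_t^\varepsilon(X_t)={}&\Big[-(E_tg_t)^\varepsilon+\mu u_t^\varepsilon+E_t\!\int_t^1\!\rho_{\varepsilon,t,r}\,dr+(\nabla u_t^\varepsilon)\beta_t+\sum_{i,k}\sigma_t^{ik}\partial_iv_t^{\varepsilon,k}\Big](X_t)\,dt\\
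&+\big[(\nabla u_t^\varepsilon)\sigma_t+v_t^\varepsilon\big](X_t)\,dW_t .
\end{aligned}$$

Let $\varepsilon\to0$ along powers of two. By (3.2), $E_tg_t=(\nabla\Phi_t)b_t$. Since $\nabla\Phi_t$ is bounded and continuous, Lemma 2 shows that
$$(E_tg_t)^\varepsilon(X_t)\to\nabla\Phi_t(X_t)b_t(X_t)\quad\text{in }L^1(dt\otimes P).$$
Also $\rho_{\varepsilon,t,r}\to\rho_{t,r}$ pointwise, with $|\rho_{\varepsilon,t,r}|\le C(r-t)^{-1/2}$. The remaining integrands converge pointwise and are dominated by $C(1+V_t)$. Pass to the limit and add $dX_t$. ∎

### 3.2 Regularity of the transformed coefficients

**Lemma 4.** *Let $X$ be admissible, $N\ge1$ an integer and $\delta=2^{-N}$. There are nonnegative processes $\Theta^N,S^N$ with*
$$E\int_0^1\big[(\Theta_t^N)^2+(S_t^N)^4\big]dt\le CN^2$$
*such that, for a.e. $(t,\omega)$ and all $y$,*
$$\begin{aligned}
|B_t(X_t)-B_t(y)|&\le\Theta_t^N\big(|X_t-y|+\delta\big),\\
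|\Sigma_t(X_t)-\Sigma_t(y)|&\le C(1+V_t+S_t^N)\big(|X_t-y|+\delta\big).
\end{aligned}$$

*Proof.* **The drift.** Let $\ell(h)=\min(\delta^{-1}h^{-1/2},h^{-1})$. Then $\int_0^1\ell\le CN$, and for $z\ge0$,
$$\min(h^{-1/2},zh^{-1})\le(z+\delta)\ell(h).$$
Apply this to the increments of $\rho_{t,r}$ and $\nabla D_t\phi_{t,r}$, using (3.3). The estimate for $B$ follows with
$$\Theta_t^N=C\Big(1+V_t+E_t\int_t^1(1+L_{t,t,r})\,\ell(r-t)\,dr\Big),\qquad\|\Theta_t^N\|_2\le CN .$$

**Decomposition into scales.** For $\Sigma$, only the increments of $\nabla u_t$ need attention. Fix $t>0$. For $j\ge0$, let
$$I_j=\{r\le1:\ 4^{-j-1}<r-t\le4^{-j}\},\qquad U_j=E_t\int_{I_j}\nabla\phi_{t,r}\,dr .$$
Then $\nabla u_t=\sum_jU_j$.

Put $\varepsilon_j^2=4^{-j-1}/(2\Lambda)$. For $r\in I_j$ we have $A_{t,r}-\varepsilon_j^2I\ge A_{t,r}/2$. Thus $U_j=\varepsilon_jF_j^{\varepsilon_j}$, where
$$F_j(x)=\varepsilon_j^{-1}E_t\int_{I_j}\!\int e^{-\mu(r-t)}g_r(y)\otimes\nabla p_{A_{t,r}(y)-\varepsilon_j^2I}(x-y)\,dy\,dr .$$
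This kernel also satisfies (3.1). Hence $|F_j|\le C$ and $\sup_s\big\|\sup_x|D_sF_j(x)|\big\|_2\le C$. In particular,
$$[F_j]\le C,\qquad|\nabla^mU_j|\le C2^{(m-1)j}\ \ (m\le2),\qquad\sup_s\big\|\sup_x|D_s\nabla U_j(x)|\big\|_2\le C. \tag{3.5}$$
Set
$$\xi_j=\nabla U_j(X_t),\qquad S_t^N=\max_{k\le N}\Big|\sum_{j<k}\xi_j\Big| .$$

Let $z=|X_t-y|$. If $z+\delta\ge1$, the required bound is trivial. Otherwise choose $k\le N$ with $2^{-k}\le z+\delta<2^{1-k}$. Use Taylor's formula for $j<k$ and the supremum bound for $j\ge k$:
$$|\nabla u_t(X_t)-\nabla u_t(y)|\le S_t^Nz+C2^kz^2+C2^{-k}\le C(1+S_t^N)(z+\delta).$$

**Cancellation between scales.** It remains to show that $S^N$ is of order $\sqrt N$ rather than $N$. We use the decomposition behind McLeish's mixingale inequality [10].

Let $s_k=t(1-4^{-k})$ for $k\ge0$. Lemma 1 applied to $F_j$ gives
$$\|E_{s_k}\xi_j\|_2\le Ct^{-1/6}2^{(k-j)/3}.$$
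Next compare $\xi_j$ with $\nabla U_j(X_{s_k})$. By (3.5), (2.1) and $\|X_t-X_{s_k}\|_2\le C2^{-k}$,
$$\|\xi_j-E_{s_k}\xi_j\|_2\le C2^{j-k}.$$

Put $d_{j,0}=E_0\xi_j$ and $d_{j,k}=(E_{s_k}-E_{s_{k-1}})\xi_j$ for $k\ge1$. Put $d_{j,k}=0$ for $k<0$. Then $\xi_j=\sum_kd_{j,k}$ and $|d_{j,k}|\le C$. The last two displays imply
$$\|d_{j,k}\|_4\le C\|d_{j,k}\|_2^{1/2}\le Ct^{-1/12}2^{-|j-k|/6}.$$
For fixed $m\in\mathbb Z$, the terms $d_{j,j+m}$ are martingale differences, apart from a possible initial term $d_{j,0}$. Burkholder's inequality gives
$$\|S_t^N\|_4\le C\sum_{m\in\mathbb Z}\Big(\sum_{j<N}\|d_{j,j+m}\|_4^2\Big)^{1/2}\le Ct^{-1/12}\sqrt N .$$
Since $t^{-1/3}$ is integrable, the lemma follows. ∎

### 3.3 Stability

We use a logarithmic functional of the kind used by Crippa and De Lellis [2]. Put $\delta_k=2^{-2^k}$.

**Proposition 5.** *Let $X,Y$ be admissible, with drifts $\beta,\beta'$ and the same initial value. Let $\tau\le1$ be a stopping time, and set*
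$$\mathcal E=E\int_0^\tau\big(|\beta_t-b_t(X_t)|+|\beta_t'-b_t(Y_t)|\big)dt .$$
*Then, for every integer $m\ge1$,*
$$P\Big(\sup_{t\le\tau}|X_t-Y_t|\ge2\delta_m\Big)\le C\big(m^{-1/2}+\mathcal E/\delta_{2m}\big).$$

*Proof.* Let $\Xi_t=\Phi_t(X_t)-\Phi_t(Y_t)$, in its continuous version. Then $\Xi_0=0$ and $|X-Y|\le2|\Xi|$. Define
$$\tau_k=\tau\wedge\inf\{t:|\Xi_t|\ge\delta_k\}.$$
These stopping times decrease with $k$. Hence there is $k\in\{m,\dots,2m-1\}$ with $E(\tau_k-\tau_{k+1})\le1/m$.

Take $N=2^{k+1}$, $\delta=\delta_{k+1}=2^{-N}$ and $\Psi(z)=\log(1+|z|^2/\delta^2)$. We have $|\nabla^i\Psi(z)|\le C(|z|+\delta)^{-i}$ for $i=1,2$. Itô's formula, Lemmas 3 and 4, and Cauchy–Schwarz give
$$\begin{aligned}
E\big[\Psi(\Xi_{\tau_k})-\Psi(\Xi_{\tau_{k+1}})\big]
&\le CE\int_{\tau_{k+1}}^{\tau_k}\big(1+V_t^2+\Theta_t^N+(S_t^N)^2\big)dt+C\mathcal E/\delta\\
&\le C\big(1+Nm^{-1/2}+\mathcal E/\delta\big).
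\end{aligned}$$
The stochastic integral has mean zero because its integrand is square integrable.

Always $\Psi\ge0$ and $\Psi(\Xi_{\tau_{k+1}})\le\log2$. On the event in the statement, $|\Xi_{\tau_k}|=\delta_k$, so $\Psi(\Xi_{\tau_k})\ge N\log2$. Divide by $N$. ∎

If $\mathcal E=0$, letting $m\to\infty$ gives $X=Y$ on $[0,\tau]$. This proves pathwise uniqueness, also up to a stopping time.

For $X=X^k$, $Y=X^l$ and $\tau=1$, Lemma 2 gives $\mathcal E\to0$ as $k,l\to\infty$. So $(X^k)$ is Cauchy uniformly in probability. By Lemma 2(3), its limit is a strong solution.

### 3.4 Localisation

Now assume only the hypotheses of Theorem A. Let $\pi_R$ be the projection onto the closed ball $B_R$. Choose continuous $\chi_R$ with $1_{B_R}\le\chi_R\le1_{B_{R+1}}$. By the projection and début theorems,
$$\theta_R=1\wedge\inf\{t:\ |b_t(x)|>R(1+|x|)\text{ for some }x\}$$
is a stopping time of the completed Brownian filtration. By (A1), $P(\theta_R<1)\to0$.

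Consider the truncated coefficients
$$\tilde b_t(x)=\chi_R(x)\,\pi_{R(R+2)}\big(b_t(x)\big),\qquad\tilde\sigma_t(x)=\sigma_t(\pi_Rx).$$
For $t<\theta_R$ we have $\tilde b=\chi_Rb$, which satisfies (V). For $t\ge\theta_R$, replace $\tilde b_t$ by its Lebesgue value wherever that exists. By the chain rule, the resulting coefficients satisfy the global assumptions of this section. Let $Z^R$ be the corresponding strong solution, and put
$$T_R=\theta_R\wedge\inf\{t:|Z_t^R|\ge R\}.$$

Any solution of (1.1), run until $\theta_R$ or its exit from $B_R$, solves the truncated equation up to that time. It extends to an admissible process by solving $dX=\tilde\sigma(X)\,dW$ afterwards. By Proposition 5, it agrees with $Z^R$ on $[0,T_R]$. The same argument shows that $Z^{R'}=Z^R$ on $[0,T_R]$ for $R'>R$.

Finally, for $M\le R$, linear growth and Gronwall's lemma give
$$E\Big[1_{|X_0|\le M}\sup_{t\le T_R\wedge\theta_M}|Z_t^R|^2\Big]\le C_M,$$
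with $C_M$ independent of $R$. Therefore
$$P(T_R<1)\le P(|X_0|>M)+P(\theta_M<1)+C_MR^{-2}.$$
Let $R\to\infty$ and then $M\to\infty$. The processes $Z^R$ patch together to the unique solution on $[0,1]$. This proves Theorem A. ∎

## 4. Proof of Theorem B

The hypotheses of Theorem B imply those of Section 2. We do not use Section 3 or its notation. Fix $0<\delta\le\frac12$ and put $\lambda=\log(1+\delta^{-2})>1$.

### 4.1 A logarithmic maximal inequality

Like the stochastic sewing lemma [9], the next inequality controls a time integral through conditional expectations of its integrand.

**Lemma 6.** *Let $\xi$ be square integrable and adapted to the Brownian filtration on $[r,t]\subset[0,1]$. Then*
$$E\sup_{q\in[r,t]}\Big|\int_r^q\xi_u\,du\Big|^2\le16\lambda\,\mathcal D,\qquad\mathcal D=E\int_r^t\Big(\int_r^u|E_q\xi_u|^2dq+\delta^2|\xi_u|^2\Big)du .$$

*Proof.* Write $\xi_u=E_r\xi_u+\int_r^uk_{u,q}\,dW_q$. Itô's isometry gives
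$$\mathcal D=E\int_r^t\Big((u-r+\delta^2)|E_r\xi_u|^2+\int_r^u(u-q+\delta^2)|k_{u,q}|^2dq\Big)du .$$
Let $I_q=\int_r^q\xi_u\,du$. By stochastic Fubini,
$$I_t=\int_r^tE_r\xi_u\,du+\int_r^t\Big(\int_q^tk_{u,q}\,du\Big)dW_q .$$
Since $\int_q^t(u-q+\delta^2)^{-1}du\le\lambda$, Cauchy–Schwarz gives $E|I_t|^2\le\lambda\mathcal D$.

For the supremum, write $I_q=E_qI_t-\int_q^tE_q\xi_u\,du$. Consider the Hilbert-space-valued random variable
$$\Upsilon=\big((E_{q'}\xi_u)_{r<q'<u<t},\ (\delta\xi_u)_{r<u<t}\big)\in L^2(dq'\,du)\oplus L^2(du).$$
It satisfies $E\|\Upsilon\|^2=\mathcal D$. Since $E_qE_{q'}=E_q$ for $q'\ge q$,
$$\Big|\int_q^tE_q\xi_u\,du\Big|^2\le\lambda\int_q^t(u-q+\delta^2)|E_q\xi_u|^2du\le\lambda\|E_q\Upsilon\|^2 .$$
Thus $|I_q|\le E_q\big[|I_t|+\sqrt\lambda\,\|\Upsilon\|\big]$. Doob's inequality completes the proof. ∎

### 4.2 The mollified flow

Let $\varphi_{s,t}(x)$ be the solution with drift $b^\delta$ and diffusion $\sigma$, started from $x$ at time $s$.

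**Proposition 7.** *There is $C_1=C_1(n,d,\Lambda)$ such that, for $\mathcal G_s$-measurable $x,y$,*
$$\|\varphi_{s,t}(x)-\varphi_{s,t}(y)\|_2\le C\delta^{-C_1(t-s)}\|x-y\|_2 .$$

*Proof.* We may assume that $\sigma$ is smooth in space. Indeed, $\sigma^\varepsilon$ satisfies the hypotheses with $2\Lambda$ for small $\varepsilon$, and the corresponding solutions converge in $L^2$ as $\varepsilon\to0$.

Fix a deterministic $x$. Write $X_t=\varphi_{s,t}(x)$, $\mathsf b_t=\nabla b_t^\delta(X_t)$ and $\mathsf s_t^k=\nabla\sigma_t^k(X_t)$, where $\sigma^k$ is the $k$-th column of $\sigma$. Let $z$ be any matrix process with $|z|\le1$ that is progressive for the Brownian filtration. For $s\le r\le t$, define $J_{r,t}$ and $\zeta_{r,t}^z$ by
$$\begin{aligned}
dJ&=\mathsf bJ\,dt+\sum_k\mathsf s^kJ\,dW^k,&J_{r,r}&=I,\\
d\zeta&=\mathsf b\zeta\,dt+\sum_k(\mathsf s^k\zeta+z^k)\,dW^k,&\zeta_{r,r}^z&=0 .
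\end{aligned}$$
It suffices to prove, for unit vectors $e$, that
$$E_s|J_{s,t}e|^2\le C\exp\big(C\lambda(t-s)\big). \tag{4.1}$$
The proposition then follows by integrating along a segment and approximating random initial values by countably valued ones.

Set
$$G_r^u=E_r[\mathsf b_uJ_{r,u}],\qquad T_r^{u,z}=E_r[\mathsf b_u\zeta_{r,u}^z].$$
Let $\mathcal Q(h)$ be the statement
$$E_r|\zeta_{r,t}^z|^2\le13(t-r)\qquad\text{for all such }z\text{ and all }0\le t-r\le h .$$
Since $|\mathsf b|\le C/\delta$ and $|\mathsf s^k|\le C$, Gronwall's lemma gives $\mathcal Q(h)$ for sufficiently small $h$, depending on $\delta$.

We show that $\mathcal Q(3h/4)$ implies $\mathcal Q(h)$ whenever $h\le c\lambda^{-2}$, where $c=c(n,d,\Lambda)$ is small. The constants in Steps 1–3 do not depend on $c$.

Fix $u$ outside the null set where the hypotheses fail, and let
$$\mathsf g=\sup_{r\in[s,u],\ u-r\le h}\Big\|E_r\int_r^u|G_q^u|^2dq\Big\|_\infty .$$
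This is finite, because $G$ is bounded by a constant depending on $\delta$.

**Step 1: bounding $T$ in terms of $\mathsf g$.** Let $\ell=u-r\le h$ and $M=\lceil2\log_2(1/\delta)\rceil$. For $0\le j\le M$, choose
$$q_j\in I_j=[u-2^{-j}\ell,\ u-2^{-j-1}\ell],$$
and put $q_{-1}=r$. Then
$$q_j-q_{j-1}\le\min(3|I_j|,3h/4),\qquad u-q_M\le\min(\delta^2,h/4).$$
By linearity,
$$\zeta_{r,u}^z=\sum_{j=0}^MJ_{q_j,u}\,\zeta_{q_{j-1},q_j}^z+\zeta_{q_M,u}^z .$$
Multiply by $\mathsf b_u$, condition the $j$-th term at time $q_j$, and use $\mathcal Q(3h/4)$:
$$|T_r^{u,z}|\le C\sum_{j=0}^M\big(|I_j|\,E_r|G_{q_j}^u|^2\big)^{1/2}+C .$$
Square, apply Cauchy–Schwarz, and average each $q_j$ over $I_j$. Since $M+1\le C\lambda$,
$$|T_r^{u,z}|^2\le C(1+\lambda\mathsf g). \tag{4.2}$$

**Step 2: bounding $\mathsf g$.** Put $m_{q,t}=(D_qb_t^\delta)(X_t)$. By hypothesis, $\int|m_{q,t}|^2dq\le\Lambda^2$.

The mollified coefficients and their spatial derivatives are bounded, and have Malliavin derivatives bounded in $H$. The usual Picard argument [12, Section 2.2] therefore shows that $X_u\in\mathbb D^{1,2}$ and allows us to differentiate the equation. For a.e. $q\in(s,u)$ and each component $l$,
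$$D_q^lX_u=J_{q,u}\sigma_q^l(X_q)+\int_q^uJ_{t,u}m_{q,t}^l\,dt+\Lambda\zeta_{q,u}^z,\qquad z_t=\Lambda^{-1}(D_q^l\sigma_t)(X_t).$$

Apply the chain rule to $F=b_u^\delta(X_u)$. Since $m_{q,t}$ is known at time $t$,
$$E_qD_qF=G_q^u\sigma_q(X_q)+E_q\int_q^uG_t^um_{q,t}\,dt+E_qm_{q,u}+T_q'. \tag{4.3}$$
Here $|T_q'|^2\le C(1+\lambda\mathsf g)$ for $u-q\le h$, by (4.2).

For $u-r\le h$, Clark–Ocone gives
$$E_r\int_r^u|E_qD_qF|^2dq\le E_r|F|^2\le\Lambda^2 .$$
Minkowski's inequality gives
$$\int_r^u\Big|\int_q^uG_t^um_{q,t}\,dt\Big|^2dq\le\Lambda^2h\int_r^u|G_t^u|^2dt .$$
Using ellipticity in (4.3), we obtain
$$\mathsf g\le C+Ch\mathsf g+Ch(1+\lambda\mathsf g).$$
For small $c$ we can absorb the terms containing $\mathsf g$. Thus
$$E_r\int_r^u|G_q^u|^2dq\le C,\qquad|T_r^{u,z}|^2\le C\lambda\qquad(u-r\le h). \tag{4.4}$$

The first bound implies, for every continuous adapted $\eta$,
$$E\int_r^u|G_q^u|^2|\eta_q|^2dq\le CE\sup_{q\in[r,u]}|\eta_q|^2. \tag{4.5}$$
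To see this, replace $|\eta|^2$ by its running maximum. Approximate that maximum from below by step processes, sum by parts, and apply (4.4) at each partition point.

**Step 3: closing the induction.** Let $\ell=t-r\le h$ and $e\in\mathbb R^n$. Let $A$ be an event determined by $W_{\cdot\wedge r}$. Put
$$\eta_q=1_A\big(J_{r,q}e+\zeta_{r,q}^z\big),\qquad\mathsf y=E\sup_{q\in[r,t]}|\eta_q|^2<\infty .$$
For $r\le q\le u$,
$$E_q[\mathsf b_u\eta_u]=G_q^u\eta_q+1_AT_q^{u,z}.$$
Apply Lemma 6 to $\xi_u=\mathsf b_u\eta_u$. By (4.4), (4.5) and $\delta|\mathsf b|\le C$, we have $\mathcal D\le C\ell\mathsf y+C\lambda\ell^2P(A)$. Estimating the two stochastic integrals in the equation for $\eta$ by Doob's inequality gives
$$E\sup_{q\in[r,t]}|\eta_q-1_Ae|^2\le C\lambda\ell\,\mathsf y+(C\lambda^2\ell^2+12\ell)P(A). \tag{4.6}$$
The last term is absent when $z=0$.

For $e=0$, (4.6) gives $(1-Cc)\mathsf y\le(12+Cc)\ell P(A)$. For small $c$ this proves $\mathcal Q(h)$. By induction, (4.4)–(4.6) hold with $h=c\lambda^{-2}$. We now fix this value of $h$.

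**Step 4: conclusion.** Take $z=0$, $|e|=1$ and $t-r\le h$. Since $A$ is arbitrary, (4.6) gives
$$E_r\sup_{q\in[r,t]}|J_{r,q}e-e|^2\le C\lambda h .$$
For each $q\in[r,u]$ we have $G_r^ue=E_r[G_q^uJ_{r,q}e]$. Average over $q$ and use (4.5). This gives $|G_r^ue|^2\le C/(u-r)$, and hence
$$|E_rJ_{r,t}e-e|\le\int_r^t|G_r^ue|\,du\le C\sqrt h .$$
Consequently,
$$E_r|J_{r,t}e|^2\le1+C\sqrt h+C\lambda h\le1+C/\lambda .$$
A general interval $[s,t]$ splits into at most $1+\lambda^2(t-s)/c$ intervals of length at most $h$. Multiplying the conditional bounds proves (4.1). ∎

### 4.3 Existence and uniqueness

We compare an arbitrary solution with the mollified flow, as in Shaposhnikov's use of van Kampen's argument [13].

Let $Y$ solve the equation from time $t_0$ with drift $\hat b$, where $\hat b=b$ or $\hat b=b^\varepsilon$ with $\varepsilon\le\delta$. Put $\vartheta_q=(\hat b_q-b_q^\delta)(Y_q)$. For $0\le t-r\le\delta$, Lemmas 1 and 2 give
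$$E\Big|\int_r^t\vartheta_q\,dq\Big|^2=2\int_r^t\!\!\int_q^tE[\vartheta_q\cdot E_q\vartheta_u]\,du\,dq\le C\delta^{1/3}(t-r)^{11/6}\le C\delta^{13/6}.$$
Since $\operatorname{Lip}b^\delta\le C/\delta$, Gronwall's lemma on this interval yields
$$\|Y_t-\varphi_{r,t}(Y_r)\|_2\le C\delta^{13/12}. \tag{4.7}$$

Now divide $[t_0,t]$ into $\lceil1/\delta\rceil$ equal intervals with endpoints $t_i$. By the flow property,
$$Y_t-\varphi_{t_0,t}(Y_{t_0})=\sum_i\Big[\varphi_{t_{i+1},t}(Y_{t_{i+1}})-\varphi_{t_{i+1},t}\big(\varphi_{t_i,t_{i+1}}(Y_{t_i})\big)\Big].$$
Let $T_*=1/(24C_1)$. Proposition 7 and (4.7) show that, for $t-t_0\le T_*$,
$$\|Y_t-\varphi_{t_0,t}(Y_{t_0})\|_2\le C\delta^{1/12-C_1(t-t_0)}\le C\delta^{1/24}. \tag{4.8}$$

Taking $\hat b=b$ and $\delta\to0$ proves pathwise uniqueness on this interval.

Taking $\hat b=b^{(l)}$ and $\delta=2^{-k}$, with $l\ge k$, gives $\sup_t\|X_t^l-X_t^k\|_2\le C2^{-k/24}$ there. The stochastic integrals therefore converge uniformly in probability. So do the drift integrals, since they converge at each time and are uniformly Lipschitz. By Lemma 2(3), the limit is a strong solution.

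The length $T_*$ does not depend on $t_0$ or on the initial value. Finitely many such intervals cover $[0,1]$, which proves Theorem B. ∎

## 5. Proof of Theorem C

**Part 1.** Let $K_{s,t}^R$ be the supremum of $|D_sb_t(x)|+|D_s\sigma_t(x)|$ over dyadic $x\in B_{R+1}$. Since $q\alpha>n$, Kolmogorov's chaining estimate and (1.2) give $\sup_{s,t}\|K_{s,t}^R\|_q<\infty$.

For any $x\in B_R$, the derivatives at $x$ are $L^q$ limits of derivatives at dyadic points. They are therefore bounded by $K_{s,t}^R$ almost surely. Fubini's theorem and $q\ge2$ give (A3). Zhao's remaining hypotheses imply (V), (A1) and (A2).

**Part 2.** We refine the standard cancellation example; compare [16, Example 1]. Take $d=n$, $\sigma=I$ and $X_0=0$. Since $\alpha<n/q$, we can choose $\gamma<1$, arbitrarily close to $1$, with
$$\gamma-1+n/q>\alpha .$$
Let $\chi\in C_c^\infty(\mathbb R^n)$ equal $1$ on $B_1$, and put
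$$\psi(z)=\chi(z)|z|^\gamma e_1,\qquad\theta(t)=(t-\tfrac12)_+,\qquad b_t(x)=\theta(t)\psi(x-W_t).$$
This drift is bounded and uniformly $\gamma$-Hölder in $x$.

We have $|\nabla\psi(z)|\le C|z|^{\gamma-1}$ and $|\nabla^2\psi(z)|\le C|z|^{\gamma-2}$, where constants may now depend on all the parameters. In particular, $\nabla\psi\in L^q$.

Let $|h|\le1$ and consider $\nabla\psi(z+h)-\nabla\psi(z)$. On $|z|\le2|h|$, its $L^q$ norm is at most $C|h|^{\gamma-1+n/q}$. Elsewhere it is bounded by $C|h|^\alpha|z|^{\gamma-1-\alpha}$, and the last power is locally in $L^q$. Hence
$$\|\nabla\psi(\cdot+h)-\nabla\psi\|_{L^q}\le C|h|^\alpha .$$

For $t\ge\frac12$, the density of $W_t$ is uniformly bounded. Mollifying $\psi$ then shows that $b_t(x)\in\mathbb D^{1,2}$, with
$$D_sb_t(x)=-\theta(t)\nabla\psi(x-W_t),\qquad s\le t .$$
The same density bound gives (1.2). Nevertheless, both
$$X_t=W_t\qquad\text{and}\qquad X_t=W_t+\Big((1-\gamma)\int_0^t\theta(s)\,ds\Big)^{1/(1-\gamma)}e_1$$
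solve (1.1). ∎

For any finite $q\ge2$, this construction is available by taking $\alpha$ small. In it, $\|D_sb_t\|_{L^q(\mathbb R^n)}$ and $\sup_xE|D_sb_t(x)|^q$ are bounded by constants, and $b$ is $\gamma$-Hölder in the path for the supremum norm. This proves the three sharpness assertions made after Theorem C.
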